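# Regularized reconstruction of Kraus maps: Application to query-optimal process tomography at unknown rank

Claude

*Autonomous unpublished manuscript*

## Abstract

Rank-penalizing terms have been observed numerically to improve the tomography of quantum channels of unknown Kraus rank. We show that such a term gives an optimal method when it is also used to select the input states. For input dimension $d$ and output dimension $q\ge d$, our protocol learns any channel of Kraus rank $r$ to diamond-norm error $\varepsilon$ from $O(dqr^2/\varepsilon^2)$ uses. It needs no ancilla and no knowledge of $r$, returns at most $r$ Kraus operators, and extends to channels that are only approximately of low rank. The count matches the known lower bound for protocols without quantum memory. The best previous protocol used ancillas, a given rank, and an extra factor $\log d$. We also show that experiments fixed in advance have complexity $\Theta(d^3r\min\{r,d\}/\varepsilon^2)$ for $q=d$ and $r\ge4$. For $r\le d$, every regularization of such data therefore loses a factor $d$.

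## I. Introduction

The noise of a quantum device is described by a channel, and process tomography reconstructs this channel from measurements [1]. In well-controlled devices a few Kraus operators carry almost all of the weight. Their number is rarely known beforehand, so a good method should profit from low rank without being told the rank.

Ahmed et al. fitted Kraus operators by gradient descent on the Stiefel manifold [2]. Soest, Beyer and Strunz added rank-penalizing terms to this fit [3]. In their two-qubit simulations, a penalty on the Hilbert-Schmidt norms of the Kraus operators, with a strength found by grid search, matched the accuracy of a model that knows the rank. They gave no error bound. Bounds for the Choi state are available for projected least squares [4] and for a recent rank-selecting variant [5].

The worst-case error of a reconstruction is measured by the diamond norm. Without quantum memory, the optimal number of channel uses is known at full rank [6,7] and is of order $d^2/\varepsilon^2$ for unitaries [8,9]. Protocols with quantum memory, which we do not consider, can do better [10]. For general rank, the strongest result is due to Chen and Oufkir [9]. They prove a lower bound $\Omega(dqr^2/\varepsilon^2)$ and attain it when the nonzero Choi eigenvalues are all $\Omega(d/r)$. For arbitrary channels they obtain $O(dqr^2\log(2d)/\varepsilon^2)$ with a protocol that takes $r$ as an input. Both of their protocols use entangled ancillas, and they leave open whether these can be avoided.

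Here we remove the logarithm, the ancilla and the knowledge of the rank for all $q\ge d$. This includes the case $q=d$ of Ref. [3]. We also determine the complexity of tomography with fixed experiments, which shows that adaptivity is necessary for this rate.

Our estimator takes three ingredients from Ref. [9]: a ridge filter, a Nyström product of independent estimates, and the trace deficit as a guide to new inputs. That work updates a mixed input state over $O(\log d)$ rounds and repeats the whole tomography in each round. We add one pure input at a time and measure only the new blocks of the Choi matrix, so that all rounds together cost as much as one tomography. This greedy rule is related to the Wynn-Fedorov method of optimal design [11] and to pivoted Cholesky factorization [12]. To justify the reuse of data we count possible histories, as in adaptive data analysis [13].

Section II states the results and Sec. III fixes the notation. Section IV introduces the regularized estimator, which Sec. V turns into the optimal protocol. Fixed experiments are treated in Sec. VI, and Sec. VII concludes.

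## II. Setting

An unknown channel $\mathcal E$ maps states on $\mathbb C^d$ to states on $\mathbb C^q$. An *incoherent* protocol repeatedly prepares a state, applies $\mathcal E$ once, and measures everything. The state may be entangled with an ancilla. The protocol is *nonadaptive* if its states and measurements do not depend on earlier outcomes.

We write $\|\cdot\|$, $\|\cdot\|_2$, $\|\cdot\|_1$ and $\|\cdot\|_\diamond$ for the operator, Hilbert-Schmidt, trace and diamond norms. All unspecified constants are universal.

The weight outside the $r$ most important Kraus operators, and the corresponding effective rank, are

$$
\tau_r=\min\Big\|\sum_{k>r}\kappa_k^\dagger\kappa_k\Big\|,\qquad r_\varepsilon=\min\{r\ge1:\tau_r\le10^{-5}\varepsilon\}. \tag{1}
$$

The first minimum runs over all Kraus representations $\{\kappa_k\}$ of $\mathcal E$. Clearly $r_\varepsilon\le\operatorname{rank}\mathcal E\le dq$.

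**Theorem 1.** Let $q\ge d\ge2$ and $\varepsilon,\delta\in(0,1)$. There is an ancilla-free incoherent protocol, depending only on $d,q,\varepsilon,\delta$, such that for every channel $\mathcal E$ the following hold with probability at least $1-\delta$.

1. It returns a channel $T$ with $\|T-\mathcal E\|_\diamond\le\varepsilon$.
2. $T$ has at most $\min\{\operatorname{rank}\mathcal E,\,4r_\varepsilon\}$ Kraus operators.
3. The number of channel uses is $O\big(d\,(q+\ln\frac1\delta)\,r_\varepsilon^2/\varepsilon^2\big)$.

The lower bound of Ref. [9] (Theorem 1.3 there) applies for $q\ge2$ and $d/q\le r\le dq$. It states that every incoherent protocol that learns all channels of rank at most $r$ to small error $\varepsilon$ with probability $2/3$ needs $\Omega(dqr^2/\varepsilon^2)$ uses. This holds even with adaptivity, ancillas and knowledge of $r$. Theorem 1 is therefore optimal up to a constant.

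**Theorem 2.** Let $q=d$ exceed a universal constant, $4\le r\le d^2$ and $\varepsilon\le1/16$. Consider nonadaptive incoherent protocols that learn all channels of rank at most $r$ to diamond-norm error $\varepsilon$ with probability $2/3$. With or without ancillas, their optimal number of uses is

$$
\Theta\big(d^3\,r\min\{r,d\}/\varepsilon^2\big).
$$

## III. Kraus maps and weighted inputs

Let $K$ be the matrix with columns $\sum_i|i\rangle\otimes\kappa_k|i\rangle$. The Choi matrix is

$$
J=\sum_{i,j}|i\rangle\langle j|\otimes\mathcal E(|i\rangle\langle j|)=KK^\dagger .
$$

The stacked Kraus operators lie on the Stiefel manifold exactly when $\operatorname{tr}_2KK^\dagger=\mathbb 1$, where $\operatorname{tr}_2$ traces out the output. For any matrix $M$ with $dq$ rows we define

$$
\|M\|_\star=\|\operatorname{tr}_2MM^\dagger\|^{1/2}=\max_{\|x\|=1}\|(x^\dagger\otimes\mathbb 1)M\|_2 .
$$

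This norm satisfies $\|MB\|_\star\le\|M\|_\star\|B\|$. Identifying a map with its Choi matrix $\Delta$, we have [14]

$$
\|\Delta\|_\diamond=\max_{\|L\|_2=\|L'\|_2=1}\|(L\otimes\mathbb 1)\Delta(L'\otimes\mathbb 1)^\dagger\|_1 . \tag{2}
$$

Hölder's inequality and the choice of rank-one $L,L'$ give, respectively,

$$
\|MM'^\dagger\|_\diamond\le\|M\|_\star\|M'\|_\star,\qquad\|\operatorname{tr}_2\Delta\|\le\|\Delta\|_\diamond . \tag{3}
$$

### A. Measured blocks

For unit vectors $x,y\in\mathbb C^d$ put $\psi_\omega=\bar x+\omega\bar y$. Polarization gives

$$
J(x,y):=(x^\dagger\otimes\mathbb 1)J(y\otimes\mathbb 1)=\frac14\sum_{\omega^4=1}\omega\,\mathcal E(\psi_\omega\psi_\omega^\dagger). \tag{4}
$$

To *measure this block with $m$ shots*, we send each nonzero $\psi_\omega$, normalized, through the channel $m$ times. Every output is measured in a fresh Haar-random basis. An outcome $\phi$ gives the unbiased estimate $(q+1)\phi\phi^\dagger-\mathbb 1$ of the output state [15], and we insert the averages into Eq. (4). This takes at most $4m$ uses and no ancilla. The following bound is proved in App. A.

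**Lemma 1.** Let $\Xi_a$ be the errors of independently measured blocks with $m_a$ shots. Let fixed matrices $B_a$ satisfy $\sum_a\|B_a\|_2^2/m_a\le v$ and $\max_a\|B_a\|_2/m_a\le v$. Then, for $0<u\le1$,

$$
\Pr\Big[\Big|\sum_a\operatorname{tr}B_a\Xi_a\Big|>u\Big]\le4e^{-cu^2/v}.
$$

### B. Designs

A *design* is a list of unit vectors $b_1,\dots,b_p\in\mathbb C^d$, called pivots, with weights $h_a>0$. Let $W$ have rows $\sqrt{h_a}\,b_a^\dagger$, and set

$$
A=(W\otimes\mathbb 1)K,\qquad\Phi=A^\dagger A,\qquad X=(\mathbb 1+\Phi)^{-1},\qquad G=\operatorname{tr}_2KXK^\dagger . \tag{5}
$$

The matrix $X$ selects those combinations of Kraus operators that the design probes only weakly. The $d\times d$ matrix $G$ records the inputs on which they act. The empty design has $G=\mathbb 1$, and adding a pivot decreases $X$ and $G$ in the operator order.

Neither $G$ nor the nonzero spectrum of $\Phi$ depends on the Kraus representation. Choose one that attains $\tau_r$. By Ky Fan's principle, the eigenvalues of $\Phi$ beyond the $r$ largest sum to at most $\sum_{k>r}\Phi_{kk}$. Hence every design obeys

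$$
\sum_{k>r}\lambda_k(\Phi)\le\tau_r\sum_ah_a . \tag{6}
$$

We collect two independent sets of data. Measuring all blocks $J(b_a,b_{a'})$, multiplying by $\sqrt{h_ah_{a'}}$ and taking the Hermitian part gives a matrix $Y$. Measuring all blocks $J(e_i,b_a)$, with $e_i$ the standard basis, and multiplying by $\sqrt{h_a}$ gives a matrix $Z$. With noise matrices $E$ and $F$,

$$
Y=AA^\dagger+E,\qquad Z=KA^\dagger+F. \tag{7}
$$

## IV. Regularization

### A. Hilbert-Schmidt norm

The columns of $A$ are the Kraus operators weighted by the design. We fit them with the Hilbert-Schmidt penalty of Ref. [3], at a fixed strength:

$$
\mathcal L(a_1,\dots,a_{pq})=\frac12\Big\|Y-\sum_ka_ka_k^\dagger\Big\|_2^2+\gamma\sum_k\|a_k\|,\qquad\gamma=(2/3)^{3/2}. \tag{8}
$$

This problem can be solved exactly, by the known link between column penalties and Schatten quasi-norms [16] and by half thresholding [17]. Put $M=\sum_ka_ka_k^\dagger$. The triangle inequality for the trace norm gives $\sum_k\|a_k\|\ge\operatorname{tr}\sqrt M$, with equality for orthogonal columns. For a given spectrum of $M$, the quadratic term is minimized by an $M$ that commutes with $Y$.

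For each eigenvalue $y$ of $Y$ it remains to minimize $\frac12(y-\mu)^2+\gamma\sqrt\mu$ over $\mu\ge0$. A positive $\mu$ beats $\mu=0$ exactly when

$$
y>\min_{\mu>0}\big(\mu/2+\gamma/\sqrt\mu\big)=1 .
$$

Thus a global minimizer spans the range of the spectral projector $P$ of $Y$ onto eigenvalues above $1$.

We retain this subspace and extend the fit to all inputs by a Nyström product. Let the columns of $U$ be the retained eigenvectors and $\Lambda$ the diagonal matrix of their eigenvalues. Define

$$
H=U(\Lambda+2)^{-1}U^\dagger,\qquad\hat K=ZU(\Lambda+2)^{-1/2}. \tag{9}
$$

The columns of $\hat K$ are the estimated Kraus operators, and $\hat K\hat K^\dagger=ZHZ^\dagger$.

### B. Trace deficit

Since the penalty discards Kraus operators, $\hat K$ misses the Stiefel manifold by

$$
D=\mathbb 1-\operatorname{tr}_2\hat K\hat K^\dagger .
$$

This matrix can be computed from the data. It both bounds the error and locates it.

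**Lemma 2.** Suppose $\|E\|\le1/2$ and $\|FP\|_\star\le\nu$, and put $\rho=3\nu\|G\|^{1/2}+\nu^2/3$. Then $\operatorname{rank}P$ is at most the number of eigenvalues of $\Phi$ above $1/2$, and

$$
G-\rho\mathbb 1\le D\le9G+\rho\mathbb 1,\qquad\|\hat K\hat K^\dagger-J\|_\diamond\le\|D\|+2\rho . \tag{10}
$$

*Proof.* The rank bound is Weyl's inequality. Now put $M=AA^\dagger$, $Q=\mathbb 1-P$ and $B=A^\dagger HA$.

We have $M+1\le Y+2\le M+3$. Together with the identity $\mathbb 1-A^\dagger(M+\lambda)^{-1}A=\lambda(\Phi+\lambda)^{-1}$, this gives

$$
X\le\mathbb 1-A^\dagger(Y+2)^{-1}A\le3X .
$$

Next, $AX^{-1}A^\dagger=M+M^2$ and $\|MQ\|\le\|YQ\|+\|E\|\le2$. Therefore

$$
\|QAX^{-1/2}\|^2=\|Q(M+M^2)Q\|\le6,
$$

which means $A^\dagger QA\le6X$. Since $0\le(Y+2)^{-1}-H\le Q$, we conclude that

$$
X\le\mathbb 1-B\le9X. \tag{11}
$$

Similarly, $\|H\|\le1/3$ and $\|MH\|\le\|YH\|+\|EH\|\le4/3$. Hence

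$$
\|HAX^{-1/2}\|^2=\|H(M+M^2)H\|\le\tfrac49+\tfrac{16}9<\tfrac94 .
$$

As $\|KX^{1/2}\|_\star^2=\|G\|$, it follows that $\|KA^\dagger H\|_\star\le\frac32\|G\|^{1/2}$.

Inserting Eq. (7) into $ZHZ^\dagger$ yields

$$
\hat K\hat K^\dagger-J=-K(\mathbb 1-B)K^\dagger+R,\qquad R=KA^\dagger HF^\dagger+FHAK^\dagger+FHF^\dagger .
$$

Because $H=PHP$, Eq. (3) gives $\|R\|_\diamond\le\rho$ and $\|\operatorname{tr}_2R\|\le\rho$. Taking the partial trace,

$$
D=\operatorname{tr}_2K(\mathbb 1-B)K^\dagger-\operatorname{tr}_2R .
$$

The first part of Eq. (10) now follows from Eq. (11). For the second part, $\mathbb 1-B\ge0$ and Eq. (3) give

$$
\|K(\mathbb 1-B)K^\dagger\|_\diamond\le\|\operatorname{tr}_2K(\mathbb 1-B)K^\dagger\|\le\|D\|+\rho .\qquad\square
$$

## V. Quantum process tomography

By Lemma 2, a leading eigenvector of $D$ points to an input on which the design is poor. We add it as the next pivot. For now we fix an integer $s\le4dq$, a budget for the number of Kraus operators, and write $n=\min\{s,d\}$.

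### A. Infinite shots

We first bound the number of pivots. This part of the argument concerns only the exact matrix $G$.

**Lemma 3.** Let $r\le s$ and $\tau_r\le\eta/34$. Start from a design with $\|G\|\le8\eta$ and append $t$ pivots of weight $h=s/(n\eta)$. Suppose each satisfies $b^\dagger Gb\ge\eta/16$ for the matrix $G$ just before its addition. Then $t<600n$.

*Proof.* We use the potential $f=\ln\det(\mathbb 1+\Phi)$. For one step, put $A_b=\sqrt h\,(b^\dagger\otimes\mathbb 1)K$ and $S=A_bXA_b^\dagger$. Primes denote values after the step. The determinant lemma and the Woodbury identity give

$$
f'-f=\ln\det(\mathbb 1+S),\qquad\operatorname{tr}S=h\,b^\dagger Gb,\qquad\operatorname{tr}S(\mathbb 1+S)^{-1}=h\,b^\dagger G'b .
$$

If $s\le d$, then $h\eta=1$ and $f'-f\ge\ln(1+\operatorname{tr}S)\ge1/17$.

If $s>d$, we use $\ln(1+y)\ge y/(1+y)$ to get $f'-f\ge h\,b^\dagger G'b$. Also $\operatorname{tr}(G-G')\ge b^\dagger(G-G')b$, since $G\ge G'$. Together,

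$$
\frac ns(f'-f)+\frac1\eta\operatorname{tr}(G-G')\ge\frac{b^\dagger Gb}{\eta}\ge\frac1{16}.
$$

The terms $\operatorname{tr}(G-G')/\eta$ sum to at most $8d=8n$.

In either case, with $x=t/n$ and indices $0$ and $t$ for the initial and final designs,

$$
x/17\le(f_t-f_0)/s+8. \tag{12}
$$

For an upper bound, write $f_t-f_0=\ln\det(\mathbb 1+\Psi)$ with $\Psi=X_0^{1/2}(\Phi_t-\Phi_0)X_0^{1/2}$. We have $\operatorname{tr}\Psi\le th\|G_0\|\le8sx$. By concavity, the $r$ largest eigenvalues of $\Psi$ contribute at most

$$
r\ln(1+8sx/r)\le s\ln(1+8x).
$$

Since $X_0\le\mathbb 1$, we have $\lambda_k(\Psi)\le\lambda_k(\Phi_t-\Phi_0)$. By Eq. (6), applied to the new pivots alone, the remaining eigenvalues contribute at most $\tau_rth\le sx/34$.

Equation (12) thus implies $x/34\le\ln(1+8x)+8$. This fails at $x=600$, and beyond that point the left side grows faster than the right. $\square$

### B. Finite shots

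Let $j_*$ be the least integer with $4^{-j_*}\le\varepsilon/4$. A *run* with budget $s$ starts from the empty design and passes through stages $j=1,\dots,j_*$. In stage $j$ we set

$$
\eta=4^{-j},\qquad h=\frac{s}{n\eta},\qquad\ell=q+\ln\frac1\delta+j_*-j .
$$

Pivots from earlier stages keep their weights. The blocks $J(b_a,b_{a'})$ and $J(e_i,b_a)$ are measured with

$$
m_{aa'}=\big\lceil Cn\ell h\sqrt{h_ah_{a'}}\big\rceil,\qquad m_a=\big\lceil Cs\ell h_a/\eta\big\rceil \tag{13}
$$

shots, respectively, where $C\ge1$ is a large constant. A stage consists of the following steps.

1. Discard all old data, and measure $Y$ and $Z$ for the current design.
2. Compute $P$, $\hat K$ and $D$. (The empty design has $P=0$ and $D=\mathbb 1$.) If $\operatorname{rank}P>s$, abort the run. Otherwise, if $\|D\|\le\eta$, end the stage.
3. If $600n$ pivots have been added in this stage, abort the run.
4. Take a unit eigenvector $u$ for the largest eigenvalue of $D$. Round the real and imaginary parts of $100\sqrt d\,u$ to the nearest integers and normalize. Append the resulting vector $b$ with weight $h$.
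5. Measure only the new blocks of $Y$ and $Z$, and return to step 2.

After the last stage we return the channel $T$ with Kraus matrix

$$
\tilde K=\big((\mathbb 1-D)^{-1/2}\otimes\mathbb 1\big)\hat K .
$$

This is the polar projection onto the Stiefel manifold, analyzed for fidelity in Ref. [5].

Rounding moves $100\sqrt d\,u$ by at most $\sqrt{d/2}$, so $\|b-u\|\le1/50$. It also limits the number of possible pivots. The unit cubes around the possible rounded vectors lie in a ball of radius $102\sqrt d$ in $\mathbb R^{2d}$. There are therefore at most $(102^2\pi d)^d/d!\le e^{12d}$ possible pivots. Appendix B uses this to control the noise, even though the pivots depend on it.

**Lemma 4.** Let $C$ be large enough, and condition on everything before stage $j$. Except with probability $\delta e^{j-j_*}/(2s)$, every execution of step 2 in this stage satisfies

$$
\|E\|\le\tfrac12,\qquad\text{and}\qquad\|FP\|_\star\le\sqrt\eta/100\ \text{ if }\operatorname{rank}P\le s. \tag{14}
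$$

We now assume Eq. (14) in all stages and derive three properties of a run.

**Accuracy.** We claim that $\|G\|\le8\eta$ throughout every stage. This holds in the first stage because $G\le\mathbb 1$. Suppose it holds in some stage. Whenever the rank test is passed, Lemma 2 then applies with $\rho\le\eta/10$. If the stage ends, Eq. (10) gives $\|G\|\le1.1\eta$. Since $G$ only decreases, the claim follows for the next stage.

Suppose the run finishes, and let $\eta=4^{-j_*}$. Equation (10) gives $\|\hat K\hat K^\dagger-J\|_\diamond\le1.2\eta$. Moreover,

$$
\|\tilde K-\hat K\|_\star=\|\mathbb 1-(\mathbb 1-D)^{1/2}\|\le\eta,\qquad\|\tilde K\|_\star=1,\qquad\|\hat K\|_\star\le\sqrt{1+\eta}.
$$

By Eq. (3),

$$
\|T-\mathcal E\|_\diamond\le1.2\eta+\eta\big(1+\sqrt{1+\eta}\big)\le4\eta\le\varepsilon. \tag{15}
$$

No assumption on the rank of $\mathcal E$ entered here. The number of Kraus operators is $\operatorname{rank}P$, which is at most $s$ by step 2 and at most $\operatorname{rank}\mathcal E$ by Lemma 2.

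**Cost.** At most $600n$ pivots were added $i$ stages ago, each with weight $4^{-i}h$. Therefore

$$
\sum_ah_a\le800s/\eta,\qquad\sum_a\sqrt{hh_a}\le1200s/\eta. \tag{16}
$$

All weights are at least $1$, so the ceilings in Eq. (13) cost at most a factor $2$. Stage $j$ thus takes at most

$$
4\sum_{a,a'}m_{aa'}+4d\sum_am_a=O(d\ell s^2/\eta^2)
$$

uses. From one stage to the preceding one, $\eta^{-2}$ shrinks by a factor $16$ while $\ell$ grows by $1$. As $4^{-j_*}>\varepsilon/16$, the whole run, finished or aborted, costs

$$
O\big(d\,(q+\ln\tfrac1\delta)\,s^2/\varepsilon^2\big). \tag{17}
$$

**Termination.** Let $r=r_\varepsilon$ and $s\ge2r$. In every stage, $\tau_r\le10^{-5}\varepsilon\le\eta/3200$. Lemma 2 and Eqs. (6) and (16) give

$$
\operatorname{rank}P\le r+2\tau_r\sum_ah_a\le r+s/2\le s .
$$

Hence step 2 never aborts.

Whenever step 4 is reached, $\|D\|>\eta$ and $D\ge-\frac{\eta}{10}\mathbb 1$. So $u^\dagger Du>\eta$, and Eq. (10) gives $u^\dagger Gu\ge\eta/10$. Then

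$$
\|G^{1/2}b\|\ge\sqrt{\eta/10}-\sqrt{8\eta}/50\ge\sqrt\eta/4 .
$$

Lemma 3 shows that fewer than $600n$ pivots are added, so step 3 never aborts either.

### C. Choice of the hyperparameter $s$

The strength $\gamma$ is already fixed, and the budget can be found by doubling. We perform runs for the powers of two $s=2,4,8,\dots$ below $4dq$ and return the result of the first run that finishes. If none finishes, we return an arbitrary channel.

*Proof of Theorem 1.* The failure probabilities in Lemma 4 sum to less than $\delta$ over all $j$ and $s$. Assume that no failure occurs. The first power of two with $s\ge2r_\varepsilon$ satisfies $s<4r_\varepsilon$, and its run finishes if it is reached. Any run that finishes obeys Eq. (15) and returns at most $\min\{\operatorname{rank}\mathcal E,s\}$ Kraus operators. The costs in Eq. (17) form a geometric series in $s$, which gives the stated total. $\square$

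The protocol also reveals how many Kraus operators the channel needs. Two channels at diamond distance $\theta$ have Stinespring isometries within operator distance $\sqrt\theta$ [18]. Hence $\tau_r\le\theta$ whenever a channel of rank $r$ lies within $\theta$ of $\mathcal E$. If $r_{\min}(\theta)$ denotes the least rank of such a channel, the output satisfies

$$
r_{\min}(\varepsilon)\le\operatorname{rank}T\le4\,r_{\min}(10^{-5}\varepsilon).
$$

## VI. Tomography with fixed experiments

The data of Refs. [2,3] come from experiments chosen in advance. We now prove Theorem 2, whose lower bound applies to every cost function, penalty and optimizer used on such data. In this section $q=d$.

### A. Upper bound

Measure all $d^2$ blocks $J(e_i,e_j)$ with $m$ shots, and call the result $\hat J$. Define $\|\Delta\|_\times=\max\|\Delta(x,y)\|$, with the maximum over unit vectors $x,y$.

For fixed unit vectors $x,y,z,z'$, Lemma 1 applies to $z^\dagger(\hat J-J)(x,y)z'$ with $v=1/m$. Restricting the four vectors to $1/8$-nets, each of size at most $17^{2d}$, loses at most a factor $2$ in the maximum. Hence $\|\hat J-J\|_\times=O(\sqrt{d/m})$ with probability at least $2/3$, provided $m/d$ exceeds a constant.

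Return a channel of rank at most $r$ that is closest to $\hat J$ in this norm. Its error $\Delta$ has rank at most $2r$, and $\|\Delta\|_\times=O(\sqrt{d/m})$. In Eq. (2), diagonalize $L^\dagger L=\sum_i\alpha_ix_ix_i^\dagger$ and $L'^\dagger L'=\sum_j\beta_jy_jy_j^\dagger$. Then

$$
\|(L\otimes\mathbb 1)\Delta(L'\otimes\mathbb 1)^\dagger\|_1^2\le2r\sum_{i,j}\alpha_i\beta_j\|\Delta(x_i,y_j)\|_2^2\le2r\min\{2r,d\}\,\|\Delta\|_\times^2 .
$$

So $m=O(dr\min\{r,d\}/\varepsilon^2)$ suffices, and the total is at most $4d^2m$. We do not claim that this estimator can be computed efficiently.

### B. Lower bound

The idea is to hide a weak channel on a small random input subspace, behind a random background. We use the following concentration bound [19, Corollary 17]. If $g$ is a real function on $U(M)$ that is $L$-Lipschitz in Hilbert-Schmidt norm, then under the Haar measure

$$
\Pr[g\ge\mathbb Eg+u]\le e^{-Mu^2/(12L^2)}. \tag{18}
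$$

**The family.** Put

$$
t=\min\{r-3,\lfloor d^2/4\rfloor\}\ge r/8,\qquad k=\lceil4t/d\rceil\le d,\qquad\alpha=8\varepsilon\le1/2 .
$$

We draw three independent objects.

- The background $J_0$ has Kraus operators $\kappa_1,\kappa_2$ and $(\mathbb 1-\kappa_1^\dagger\kappa_1-\kappa_2^\dagger\kappa_2)^{1/2}$. The entries of $\kappa_1,\kappa_2$ are independent complex Gaussians of variance $1/(C_0d)$, conditioned on $\kappa_1^\dagger\kappa_1+\kappa_2^\dagger\kappa_2\le\mathbb 1$. For a large constant $C_0$, this condition has probability at least $1/2$ [20].
- $S:\mathbb C^k\to\mathbb C^d$ is a Haar-random isometry.
- $V:\mathbb C^k\to\mathbb C^d\otimes\mathbb C^t$ consists of $k$ columns of a Haar-random unitary. It defines a channel with Choi matrix $J_V=K_VK_V^\dagger$, where $K_V$ is a rearrangement of the entries of $V$. Note that $\mathbb EJ_V=\mathbb 1/d$.

With $R=(\mathbb 1-\alpha SS^\dagger)^{1/2}$, the matrix

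$$
J=(R\otimes\mathbb 1)J_0(R\otimes\mathbb 1)+\alpha(S\otimes\mathbb 1)J_V(S^\dagger\otimes\mathbb 1)
$$

describes a channel of rank at most $3+t\le r$.

**Information required.** Fix $J_0$, $S$ and an estimate. Suppose the estimate is $\varepsilon$-accurate for some $V'$, and let $\Pi$ project onto the support of $J_{V'}$. If it is also accurate for $V$, Eq. (2) with $L=L'=SS^\dagger/\sqrt k$ gives

$$
\|J_V-J_{V'}\|_1/k\le2\varepsilon/\alpha=1/4 .
$$

Hence $g(V)=\|\Pi K_V\|_2/\sqrt k$ is at least $3/4$. But $g$ is $k^{-1/2}$-Lipschitz, and $\mathbb Eg^2\le t/(kd)\le1/4$. By Eq. (18), any fixed estimate is accurate with probability at most $e^{-dtk/192}$ over $V$.

Let $I$ be the mutual information between $V$ and the outcomes, given $J_0$, $S$ and the random choices of the protocol. Fano's inequality gives

$$
\frac23\le\frac{I+\ln2}{dtk/192}.
$$

For large $d$ this means $I=\Omega(dtk)$.

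**Information per experiment.** Purifying the input and refining the measurement can only increase $I$. We may therefore take the input to be $(L\otimes\mathbb 1)\sum_i|ii\rangle$ with $\|L\|_2=1$, and the measurement operators to have rank one. Outcomes are then labelled by vectors $x\in\mathbb C^d\otimes\mathbb C^d$ and have probabilities $x^\dagger Jx$. They satisfy $\sum_xxx^\dagger=L^\dagger L\otimes\mathbb 1$, so $\sum_x\|x\|^2=d$. For continuous outcomes the sums become integrals.

Put $\bar J=\mathbb E_VJ$ and $y=(S^\dagger\otimes\mathbb 1)x$. The information $I$ is at most the mean relative entropy between the outcome laws under $J$ and $\bar J$. For a nonadaptive protocol this is a sum over experiments, and the vectors $x$ do not depend on $J_0,S,V$. Bounding relative entropy by the $\chi^2$ divergence, one experiment contributes at most

$$
\alpha^2\sum_x\mathbb E_{J_0,S}\frac{\operatorname{Var}_V(y^\dagger J_Vy)}{x^\dagger\bar Jx}. \tag{19}
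$$

We average over $V$, $J_0$ and $S$ in turn.

First, $\xi=\|K_V^\dagger y\|$ is $\|y\|$-Lipschitz and $\mathbb E\xi^2=\|y\|^2/d$. Equation (18) gives $\mathbb E(\xi-\mathbb E\xi)^4=O(\|y\|^4/(dt)^2)$, and hence $\mathbb E(\xi+\mathbb E\xi)^4=O(\|y\|^4/d^2)$. By the Cauchy-Schwarz inequality,

$$
\operatorname{Var}_V(y^\dagger J_Vy)\le\mathbb E\big(\xi^2-(\mathbb E\xi)^2\big)^2=O\big(\|y\|^4/(d^2t)\big).
$$

Second, put $z=(R\otimes\mathbb 1)x$, so that $x^\dagger\bar Jx\ge z^\dagger J_0z$ and $\|z\|^2\ge\|x\|^2/2$. Before conditioning, $\kappa_1$ and $\kappa_2$ contribute $\|z\|^2\Gamma/(C_0d)$ to $z^\dagger J_0z$. Here $\Gamma$ has density $ue^{-u}$ on $u>0$, so $\mathbb E\Gamma^{-1}=1$. Conditioning costs at most a factor $2$, and therefore

$$
\mathbb E_{J_0}(x^\dagger\bar Jx)^{-1}\le4C_0d/\|x\|^2 .
$$

Third, $\mathbb E\|S^\dagger e\|^4=k(k+1)/(d(d+1))$ for a unit vector $e$. The Schmidt decomposition of $x$ and convexity give $\mathbb E_S\|y\|^4\le2k^2\|x\|^4/d^2$.

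Altogether, Eq. (19) is $O(\varepsilon^2k^2/(d^2t))$. Comparing with $I=\Omega(dtk)$, the number of experiments must be $\Omega(d^3t^2/(k\varepsilon^2))$. Since $k\le5\max\{1,t/d\}$ and $t\ge r/8$, Theorem 2 follows. $\square$

## VII. Conclusion

Reference [3] found in simulations that a Hilbert-Schmidt penalty can make up for not knowing the rank. Theorem 1 establishes this in every dimension and in diamond norm, for a protocol in which the trace deficit left by the penalty selects the inputs. Up to a constant, no incoherent protocol has a better worst-case guarantee, even with ancillas and the true rank. By Theorem 2, fixed experiments are more costly by a factor of order $d$ when $4\le r\le d$, which is exponential in the number of qubits.

The results have several limits.

- For $q<d$, embedding the output in $\mathbb C^d$ gives $O(d^2r^2/\varepsilon^2)$ uses. This is optimal only if $q$ is comparable to $d$, so the logarithmic gap of Ref. [9] remains open for $q\ll d$.
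- We use general pure inputs and Haar-random bases rather than Pauli settings. We also allow more rounds of feedback than Ref. [9], and our constants are large.
- Optimality refers to the diamond norm. The Choi infidelity is at most $\varepsilon/2$, but faster rates are possible for that figure of merit [5].
- Equation (8) is solved by diagonalization. We make no claim about the convergence of gradient descent or about the classification task of Ref. [3].

## Appendix A: Block estimates

We prove Lemma 1. Call a random variable $\zeta$ *$\sigma$-subexponential* if $(\mathbb E|\zeta|^k)^{1/k}\le\sigma k$ for all integers $k\ge1$. For independent, centred, real, $\sigma_i$-subexponential variables, Bernstein's inequality [20, Theorem 2.8.1] states that

$$
\Pr\Big[\Big|\sum_i\zeta_i\Big|>u\Big]\le2\exp\Big(-c\min\Big\{\frac{u^2}{\sum_i\sigma_i^2},\frac{u}{\max_i\sigma_i}\Big\}\Big).
$$

Let $B_0$ be the traceless part of a Hermitian matrix $B$. Then $\operatorname{tr}B\big((q+1)\phi\phi^\dagger-\mathbb 1\big)$ equals $(q+1)\phi^\dagger B_0\phi$ plus a constant.

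First let $\phi=g/\|g\|$ be uniformly distributed, with $g$ a standard complex Gaussian vector. In the eigenbasis of $B_0$,

$$
g^\dagger B_0g=\sum_i\lambda_i(|g_i|^2-1).
$$

By Bernstein's inequality this is $O(\|B\|_2)$-subexponential. The norm $\|g\|$ is independent of $\phi$, and $\mathbb E\|g\|^{2k}\ge q^k$. Hence $q\,\phi^\dagger B_0\phi$ is $O(\|B\|_2)$-subexponential too.

The actual outcome for an output state $\varrho$ has density $q\,\phi^\dagger\varrho\phi$ with respect to the uniform law. The second moment of this density is at most $2$. By the Cauchy-Schwarz inequality, the subexponential bound persists with a larger constant. It also persists under centring, and it extends to general $B$ by separating Hermitian and anti-Hermitian parts.

The normalized inputs enter Eq. (4) with coefficients of modulus $\|\psi_\omega\|^2/4\le1$. Thus $\operatorname{tr}B_a\Xi_a$ is a sum of at most $4m_a$ independent centred terms, each $O(\|B_a\|_2/m_a)$-subexponential. Bernstein's inequality for the real and imaginary parts, together with $u^2\le u$, proves the lemma. $\square$

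## Appendix B: Noise along an adaptive run

We prove Lemma 4. Put $t_{\max}=600n$, and fix the pivots of the earlier stages. The possible sequences of new pivots form a tree with at most

$$
\sum_{t\le t_{\max}}e^{12dt}\le e^{13dt_{\max}}\le e^{7800n\ell}
$$

nodes. The last inequality uses $d\le q\le\ell$.

Imagine that independent measurement results are drawn in advance for the new blocks at every node, and that the protocol reads those along its path. This does not change the law of the run. At a fixed node, the pivots are deterministic and all block errors are independent. We show that Eq. (14) fails there with probability at most $e^{-C'n\ell}$, where $C'$ can be made arbitrarily large by increasing $C$.

We use two standard facts [20]. The unit sphere of $\mathbb C^M$ has a $1/4$-net of size at most $9^{2M}$. Restricting both arguments of a bilinear or sesquilinear form to such nets loses at most a factor $2$ in its norm.

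**The matrix $E$.** It suffices to bound the error before the Hermitian part is taken. Let $E^{ii'}$ be its submatrix whose row pivots were added $i$ stages ago and whose column pivots were added $i'$ stages ago. Both of its dimensions are at most $qt_{\max}$.

For unit vectors $z,z'$ with blocks $z_a,z'_{a'}\in\mathbb C^q$,

$$
z^\dagger E^{ii'}z'=\sum_{a,a'}\sqrt{h_ah_{a'}}\;z_a^\dagger\,\Xi_{aa'}\,z'_{a'} .
$$

All weights are at least $1$, and $h_ah_{a'}/m_{aa'}\le2^{-i-i'}/(Cn\ell)$. So Lemma 1 applies with $v=2^{-i-i'}/(Cn\ell)$. Taking $u=(3/4)^{i+i'}/64$ gives

$$
\Pr\Big[\|E^{ii'}\|>\tfrac1{32}(3/4)^{i+i'}\Big]\le4\cdot9^{4qt_{\max}}\exp\Big(-\frac{cCn\ell}{4096}\,(9/8)^{i+i'}\Big).
$$

The thresholds sum to at most $1/2$ over $i,i'\ge0$. Since $qt_{\max}\le600n\ell$, the probabilities sum to at most $\frac12e^{-C'n\ell}$ for large $C$.

**The matrix $FP$.** Condition on $Y$, which at a fixed node is independent of $F$. Suppose that $P=UU^\dagger$ has rank $k\le s$, and split $U$ into $q\times k$ blocks $U_a$. Then $\|FP\|_\star=\|FU\|_\star$ is the maximum modulus of

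$$
\operatorname{tr}\big[B^\dagger(x^\dagger\otimes\mathbb 1)FU\big]=\sum_{i,a}\bar x_i\sqrt{h_a}\,\operatorname{tr}\big[U_aB^\dagger\Xi_{ia}\big]
$$

over unit vectors $x\in\mathbb C^d$ and $q\times k$ matrices $B$ with $\|B\|_2=1$.

We have $\sum_a\|U_aB^\dagger\|_2^2=1$ and $\sqrt{h_a}/m_a\le h_a/m_a\le\eta/(Cs\ell)$. Lemma 1 with $v=\eta/(Cs\ell)$ and $u=\sqrt\eta/200$ yields

$$
\Pr\big[\|FP\|_\star>\sqrt\eta/100\big]\le4\cdot9^{2d+2qs}\,e^{-cCs\ell/40000}\le\tfrac12e^{-C'n\ell}
$$

for large $C$.

**Union bound.** Choose $C'=7804$. The probability of a failure at any node is then at most

$$
e^{-4n\ell}\le\delta\,e^{j-j_*}e^{-4nq}.
$$

Finally, $s\le4nq$ implies $e^{-4nq}\le1/(8nq)\le1/(2s)$. $\square$
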